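\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2.6cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\rmi}{\mathrm{i}}
\newcommand{\rme}{\mathrm{e}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title{EVERY KNOT OR LINK IS THE NODAL SET\\ OF A POLYNOMIAL WITH FIVE TERMS}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that every link is the zero set, on the unit three-sphere, of a polynomial in $u$, $v$ and $\overline v$ with five terms, four of them holomorphic. Five is optimal: infinitely many knots are not the regular zero set of any polynomial in $u,\overline u,v,\overline v$ with four terms. We also show that every link is the link of a weakly isolated singularity of a polynomial with seven terms.
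\end{abstract}

\section{Introduction}

The oldest example of a knotted zero set is due to Brauner \cite{Br}. The polynomial $u^p-v^q$ vanishes on the unit sphere $S^3\subset\C^2$ along a torus link. It has two terms, and the link type is stored in the exponents.

General holomorphic polynomials cut out exactly the quasipositive links \cite{Ru,BO}. Once the conjugate variables are allowed there is no restriction. Akbulut and King \cite{AK} proved that every link is the link of a weakly isolated singularity of a real polynomial map. Bode and Dennis \cite{BD} gave an algorithm that turns any braid into a \emph{semiholomorphic} polynomial, that is, a polynomial in $u$, $v$ and $\overline v$, which vanishes on $S^3$ along the closure of the braid. Bode \cite{Bo} later did the same for weakly isolated singularities. Such functions are used to design knotted structures in physical systems \cite{DK,JG}.

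The general constructions rest on interpolation or approximation, and the number of terms they produce grows with the link. Bode and Dennis name two measures of the complexity of a polynomial, its degree and its number of terms, and they bound the degree. This paper is about the number of terms. One might expect that it has to grow. In real coordinates it does, because real polynomials with a bounded number of monomials have only finitely many topological types of zero sets \cite{Kh,vdD}. We show that in complex coordinates one formula of Brauner's kind covers all links, and we find the exact number of terms required.

A \emph{mixed polynomial} \cite{Ok} is a linear combination of monomials in $u,\overline u,v,\overline v$. Its \emph{terms} are the monomials with non-zero coefficient. We say that a link $L$ \emph{is the nodal set of} $f$ if $0$ is a regular value of $f|_{S^3}$ and the whole set $f^{-1}(0)\cap S^3$ is ambient isotopic to $L$.

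\begin{thm}\label{thm:five}
For every link $L$ there are non-negative integers $n,a,b,c,d$ and numbers $\alpha\in\C$, $\varepsilon>0$ such that $L$ is the nodal set of
\begin{equation}\label{eq:five}
f(u,v)=u^n-n\,\varepsilon^{n-1}\,u\,v^{a}+(n-1)\,\varepsilon^{n}\left(v^{b}+\alpha\, v^{c}+\overline v^{\,d}\right).
\end{equation}
One can take for $n$ any even number $n\ge4$ such that $L$ is the closure of a braid on $n$ strands.
\end{thm}

Only the last term of Eq.~(\ref{eq:five}) fails to be holomorphic. By \cite{BO}, one such term is needed whenever $L$ is not quasipositive. The total number of terms cannot be lowered either, even among all mixed polynomials.

\begin{thm}\label{thm:four}
There are infinitely many knots that are not the nodal set of any mixed polynomial with at most four terms.
\end{thm}

Recall that $F$ has a \emph{weakly isolated singularity} if $F(0)=0$, $DF(0)=0$ and the origin is an isolated point of the intersection of $F^{-1}(0)$ with the critical set. Its link is the intersection of $F^{-1}(0)$ with a small sphere. Our third result is a sparse form of the theorems of Akbulut--King and Bode.

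\begin{thm}\label{thm:seven}
Every link is the link of a weakly isolated singularity of a semiholomorphic polynomial with at most seven terms.
\end{thm}

The closest earlier results concern parametrised knots. Lamm \cite{La} showed that every knot has a Fourier parametrisation in which two of the three coordinates are single cosines. Soret and Ville \cite{SV} showed that two cosines suffice for the third. They make the crossing times of a diagram rationally independent and then choose one high frequency by Kronecker's theorem, as Koseleff and Pecker \cite{KP} had done for Chebyshev knots. We use the same device. A short parametrisation does not give a short equation, however, so we apply the device to a loop that winds around the critical values of a fixed polynomial. Describing braids by such loops goes back to Rudolph \cite{Ru}; for the braid monodromy of fewnomials see \cite{EL}. The obstruction in Theorem \ref{thm:four} is four-dimensional. It combines o-minimality with Livingston's work \cite{Li} on cobordisms between a knot and its reverse.

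Section \ref{sec:five} contains the construction and the proof of Theorem \ref{thm:five}. Theorem \ref{thm:four} is proved in Section \ref{sec:four} and Theorem \ref{thm:seven} in Section \ref{sec:seven}. In Section \ref{sec:props} we deduce that every link is the nodal set of $\overline v+p(u,v)$ for a holomorphic polynomial $p$. We also show that a bounded number of terms forces exponentially large degrees.

\section{Semiholomorphic polynomials with five terms}\label{sec:five}

Throughout, $n\geq4$ is even, $N=n-1$ and $\zeta=\rme^{2\pi\rmi/N}$. We write $\Omega$ for the set of $N$th roots of unity, $B_n$ for the braid group and $\Delta^2\in B_n$ for the full twist, which is central.

\subsection{Braids from loops}

The polynomial $P(w)=(nw-w^n)/N$ has the critical points $\zeta^j$, and $P(\zeta^j)=\zeta^j$. So if $\gamma:\R/2\pi\Z\to\C\setminus\Omega$ is a loop, the roots of
\begin{equation}\label{eq:roots}
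w^n-nw+N\gamma(t)=0
\end{equation}
are simple for every $t$. They form a closed braid, which up to conjugation depends only on the free homotopy class of $\gamma$.

Let $x_j\in\pi_1(\C\setminus\Omega,0)$ run straight from $0$ towards $\zeta^j$, go once around it anticlockwise and return. Let $h_j\in B_n$ be the braid of $x_j$. A \emph{negative word} is a product of the elements $h_j^{-1}$.

\begin{lemma}\label{lem:braid}
The $h_j$ are conjugate to each other, and $\Delta^{-2}$ is a negative word of length $n(n-1)$. Every braid $B\in B_n$ is of the form $\Delta^{2k}h_{j_1}^{-1}\cdots h_{j_\ell}^{-1}$ with $k\ge0$.
\end{lemma}

\begin{proof}
The roots of $P$ are $0$ and the points $n^{1/N}\zeta^j$. The map $P$ sends each of $[0,1]$ and $[1,n^{1/N}]$ homeomorphically onto $[0,1]$, and $P(\zeta w)=\zeta P(w)$. Hence $h_j$ is the positive half twist along the segment from $0$ to $n^{1/N}\zeta^j$. All half twists are conjugate. These segments form a planar tree through all $n$ roots, so the $h_j$ generate $B_n$ \cite{Se}.

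For each $j$ the loop $x_j^{-1}x_{j-1}^{-1}\cdots x_{j-N+1}^{-1}$ is freely homotopic to a large clockwise circle. Along such a circle the $n$ roots turn through the angle $-2\pi/n$. Therefore
\[
(h_j^{-1}h_{j-1}^{-1}\cdots h_{j-N+1}^{-1})^n=\Delta^{-2}.
\]
Cancelling the first letter shows that $h_j$ is $\Delta^2$ times a negative word. Substituting this into any word for $B$ gives the claim.
\end{proof}

\subsection{Loops that spell a given word}

We use loops of the form
\begin{equation}\label{eq:loop}
\gamma(t)=\rme^{-\rmi\lambda t}\bigl(y(t)+z(t)\bigr),
\end{equation}
where $\lambda$ is a positive integer, $y$ is real and continuous, and $z$ is complex and smooth. The function $z$ will be \emph{small}, meaning that $|z|<1/(4N)$ and $|z'|<\lambda/2$. No bound is imposed on $y$. Thus $\gamma$ moves freely along a line that rotates and wobbles slightly. Each time this line sweeps over a point of $\Omega$, the value of $y$ decides on which side the loop passes.

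Put $M=2\lambda N$ and $t_q=2\pi q/M$ for $q\in\Z/M$. Since $N$ is odd, there is a unique $j(q)\in\Z/N$ with $2j(q)\equiv-q$, and
\[
\zeta^{j(q)}\rme^{\rmi\lambda t}=(-1)^q\rme^{\rmi\lambda(t-t_q)}.
\]
The zeros of $\im(\zeta^j\rme^{\rmi\lambda t})$ are the $t_q$ with $j(q)=j$. Among any $2N$ consecutive indices $q$, the even ones take each value of $j(q)$ exactly once.

The equation $\gamma(t)=\zeta^j$ says that $y(t)+z(t)=\zeta^j\rme^{\rmi\lambda t}$. Its imaginary part does not involve $y$. As $|z|<1/(4N)$, every solution of the imaginary part lies in one of the disjoint intervals
\[
J_q=\{t:|t-t_q|\le\pi/(8\lambda N)\},\qquad j(q)=j.
\]
As $|z'|<\lambda/2$, each of these contains exactly one solution $\tau_q$, and it is simple. We call the $\tau_q$ the \emph{crossing times}. They satisfy
\begin{equation}\label{eq:cross}
(-1)^q\sin\lambda(\tau_q-t_q)=\im z(\tau_q).
\end{equation}
Put $\eta_q=(-1)^q\cos\lambda(\tau_q-t_q)-\re z(\tau_q)$, so that $|\eta_q-(-1)^q|<1/2$. Then $\gamma$ meets $\Omega$ if and only if $y(\tau_q)=\eta_q$ for some $q$.

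\begin{lemma}\label{lem:word}
Let $S$ be a set of even indices in $\{0,\ldots,M-1\}$. Suppose that $y(\tau_q)>\eta_q$ when $q\in S$ or $q$ is odd, and that $y(\tau_q)<\eta_q$ for all other $q$. Then $\gamma$ is freely homotopic in $\C\setminus\Omega$ to $\prod_{q\in S}x_{j(q)}^{-1}$, with the factors in increasing order of $q$.
\end{lemma}

\begin{proof}
For $q\in S$ take a bump function with values in $[0,2]$ that equals $2$ on $J_q$ and is supported in a slightly larger interval. Let $y_0$ be the sum of these. It satisfies the same inequalities as $y$. The inequalities are preserved by convex combinations, so we may replace $y$ by $y_0$.

Now replace $z$ by $\theta z$ and let $\theta$ decrease from $1$ to $0$. The crossing times stay in the intervals $J_q$, where $y_0$ is $0$ or $2$, so the loop never meets $\Omega$. The final loop $y_0(t)\rme^{-\rmi\lambda t}$ rests at $0$ except for one narrow petal for each $q\in S$. This petal goes clockwise around $\rme^{-\rmi\lambda t_q}=\zeta^{j(q)}$ and around no other point of $\Omega$.
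\end{proof}

\subsection{Independence of the crossing times}

Theorem \ref{thm:five} needs only the case $\sigma=1$ of the next lemma. The general case is used in Section \ref{sec:seven}. Put $\omega=\rme^{2\pi\rmi/M}$.

\begin{lemma}\label{lem:indep}
Let $\sigma$ be a complex trigonometric polynomial and let $Q=\{q:\sigma(t_q)\ne0\}$. Suppose that for some integer $\nu$ the numbers $w_q=\omega^{\nu q}\sigma(t_q)$, $q\in Q$, are distinct. Then there are an arbitrarily large integer $\mu$ and a number $\alpha\in\C$ such that
\[
z(t)=\alpha\,\rme^{\rmi\mu t}\sigma(t)
\]
is small and the numbers $2\pi$ and $\tau_q$, $q\in Q$, are linearly independent over $\mathbb Q$.
\end{lemma}

\begin{proof}
We take $\mu\equiv\nu+\lambda N \pmod M$, so that $(-1)^q\rme^{\rmi\mu t_q}=\omega^{\nu q}$. With $s=\tau_q-t_q$, Eq.~(\ref{eq:cross}) becomes
\[
2\rmi\sin\lambda s=\alpha H_q(s)-\overline\alpha\,\overline{H_q(\overline s)},\qquad H_q(s)=\omega^{\nu q}\rme^{\rmi\mu s}\sigma(t_q+s).
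\]
By the implicit function theorem, $s$ is a convergent power series in $\alpha$ and $\overline\alpha$. Let $A_{l,q}$ be the coefficient of $\alpha^l$. To compute it we treat $\overline\alpha$ as an independent variable and set it to zero. This gives
\[
s=\alpha\,\rme^{\rmi\mu s}\Psi_q(s),\qquad \Psi_q(s)=\frac{\omega^{\nu q}\,\sigma(t_q+s)\,s}{2\rmi\sin\lambda s}.
\]
The function $\Psi_q$ does not depend on $\mu$, and $\Psi_q(0)=w_q/(2\rmi\lambda)$. By Lagrange inversion, $lA_{l,q}$ is the coefficient of $s^{l-1}$ in $\rme^{\rmi l\mu s}\Psi_q(s)^l$. So $A_{l,q}$ is a polynomial in $\mu$ with leading term
\[
\frac{(\rmi l\mu)^{l-1}}{l!}\left(\frac{w_q}{2\rmi\lambda}\right)^{l}.
\]

Consider the square matrix $(A_{l,q})$ with $1\le l\le|Q|$ and $q\in Q$. Its determinant is a polynomial in $\mu$, whose top coefficient is a non-zero multiple of the Vandermonde determinant $\det(w_q^l)$. The $w_q$ are distinct and non-zero, so the matrix is invertible for all large $\mu$. Fix such a $\mu$.

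Then no non-trivial linear combination of the real analytic functions $\tau_q(\alpha)$, $q\in Q$, is constant near $\alpha=0$. Hence each non-trivial relation $\sum n_q\tau_q=2\pi n_*$ with integer coefficients holds only on a set of measure zero. There are countably many relations, so almost every $\alpha$ close to $0$ has the required property.
\end{proof}

\subsection{The proof of Theorem \ref{thm:five}}\label{sec:proof}

By Alexander's theorem and Markov stabilisation, $L$ is the closure of a braid $B$ on an even number $n\geq4$ of strands. Write $B=\Delta^{2k}h_{j_1}^{-1}\cdots h_{j_\ell}^{-1}$ as in Lemma \ref{lem:braid} and take $\lambda\ge\max\{\ell,1\}$. For $i=1,\ldots,\ell$ pick, in the $i$th block of $2N$ consecutive indices, the even index $q$ with $j(q)=j_i$. Let $S$ be the set of these indices.

Apply Lemma \ref{lem:indep} with $\sigma=1$ and $\nu=1$ to obtain $\mu>\lambda$ and $\alpha$. By Kronecker's theorem, the points $(m\tau_q)_q$ with $m$ larger than any given bound are dense in the torus $(\R/2\pi\Z)^M$. So there is an integer $m>kn+\lambda+\mu$ such that $2\cos m\tau_q$ is within $1/2$ of $2$ for $q\in S$, and within $1/2$ of $0$ for all other $q$. By Lemma \ref{lem:word}, the loop
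\[
\gamma(t)=\rme^{-\rmi\lambda t}\bigl(2\cos mt+\alpha\rme^{\rmi\mu t}\bigr)
\]
has the braid $h_{j_1}^{-1}\cdots h_{j_\ell}^{-1}$.

Multiplying the roots of Eq.~(\ref{eq:roots}) by $\rme^{\rmi kt}$ multiplies their braid by $\Delta^{2k}$. The new roots are those of $w^n-n\rme^{\rmi kNt}w+N\rme^{\rmi knt}\gamma(t)$. This expression equals $G(w,\rme^{\rmi t})$, where
\begin{equation}\label{eq:G}
G(w,v)=w^n-n\,w\,v^{a}+N\left(v^b+\alpha v^c+\overline v^{\,d}\right),
\end{equation}
\[
a=kN,\qquad b=kn-\lambda+m,\qquad c=kn-\lambda+\mu,\qquad d=m+\lambda-kn.
\]
Thus the roots of $G(\,\cdot\,,\rme^{\rmi t})$ are simple and form the closed braid $B$.

It remains to pass to the sphere, which is done by scaling as in \cite{BD}. The polynomial in Eq.~(\ref{eq:five}) is $f(u,v)=\varepsilon^nG(u/\varepsilon,v)$. Since $G$ is monic in $w$, there is a constant $C$ such that $|w|<C$ for all its zeros with $|v|\le1$. So the zeros of $f$ on $S^3$ lie in the interior of the standard solid torus
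\[
(w,t)\mapsto\bigl(\varepsilon w,\sqrt{1-\varepsilon^2|w|^2}\,\rme^{\rmi t}\bigr),\qquad |w|\le C.
\]
In these coordinates $\varepsilon^{-n}f$ converges in $C^1$ to $G(w,\rme^{\rmi t})$ as $\varepsilon\to0$. The limit has $0$ as a regular value and no zeros on the boundary. For small $\varepsilon$ the same holds for $f$, and the two zero sets are isotopic. Hence $L$ is the nodal set of $f$. \qed

\section{Four terms are not enough}\label{sec:four}

We orient a nodal set as a regular preimage. For an oriented knot $K$ let $K^r$ be the same knot with reversed orientation. Let $d(K,K^r)$ be the least genus of a smooth connected oriented cobordism from $K$ to $K^r$ in $S^3\times[0,1]$. It depends only on the concordance class of $K$, and it takes arbitrarily large values \cite{Li}. We call $K$ \emph{symmetric} if it is invariant under an orientation-preserving diffeomorphism of $S^3$ of finite order other than the identity.

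Rotating $u$ and $v$ and multiplying by a constant adjusts three phases. For a polynomial with four terms this leaves one essential phase, and changing its sign reverses the knot. We show that changing this phase continuously traces out a cobordism of bounded genus, however large the exponents are.

\begin{prop}\label{prop:cob}
There is an absolute constant $C$ with the following property. If a knot $K$ is the nodal set of a mixed polynomial with at most four terms, then $K$ is symmetric or $d(K,K^r)\le C$.
\end{prop}

\begin{proof}
Assume that $K$ is not symmetric; in particular it is not the unknot. A small change of the coefficients does not change the knot type, so we may assume that $f=\sum_{i=0}^3c_iM_i$ has exactly four terms. In the coordinates $u=\rme^{\rmi\phi}\cos x$, $v=\rme^{\rmi\psi}\sin x$ the monomials are
\[
M_i=(\cos x)^{p_i}(\sin x)^{q_i}\,\rme^{\rmi(m_i\phi+n_i\psi)}.
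\]
Put $e_i=(m_i-m_0,n_i-n_0)$ for $i=1,2,3$. These vectors generate $\Z^2$. Otherwise a non-trivial rotation of $(\phi,\psi)$ of finite order would multiply $f$ by a constant, and $K$ would be symmetric.

Hence there are integers $b_1,b_2,b_3$ such that the matrix with rows $(e_i,b_i)$ lies in $GL_3(\Z)$. Define
\[
f_t=c_0M_0+\sum_{i=1}^3c_i\rme^{\rmi b_it}M_i,\qquad Z=\{(\mathbf z,t)\in S^3\times\R/2\pi\Z:f_t(\mathbf z)=0\}.
\]

\medskip\noindent\textbf{Step 1: We may assume that $Z$ avoids the circles $u=0$ and $v=0$.}

The terms that do not vanish on $u=0$ are those with $p_i=0$, and they have $m_i=0$. If there are none, then $K$ is the circle $u=0$, which is excluded. If there are four, the $e_i$ do not generate $\Z^2$.

Suppose there are three. The remaining term must then have $m_i=\pm1$. After a small change of one coefficient, $f$ has no zeros on $u=0$. So $K$ lies in the solid torus $D\times S^1$ with coordinates $(v,\phi)$, where $D$ is the open unit disc. Only one term of $f$ depends on $\phi$, and it has frequency $\pm1$. That term can vanish only on the circle $v=0$. If it does, this circle is either contained in $K$, which is excluded, or disjoint from $K$. It follows that each circle $\{v\}\times S^1$ contains at most one point of $K$, and $\partial_\phi f\neq0$ at that point. Thus $K$ projects diffeomorphically onto a Jordan curve $\Gamma\subset D$. It lies on the unknotted torus $\Gamma\times S^1$ and runs once along $\Gamma$, so it is the unknot. This is again excluded.

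So one or two terms survive on $u=0$. After a small change of the $|c_i|$ they have different moduli, and then no $f_t$ vanishes on $u=0$. The same argument applies to $v=0$.

\medskip\noindent\textbf{Step 2: The cobordism.}

Put $\theta_i=\arg(c_i/c_0)+e_i\cdot(\phi,\psi)+b_it$. The map $(\phi,\psi,t)\mapsto\theta=(\theta_1,\theta_2,\theta_3)$ is an affine automorphism of the three-torus $T^3$. In particular $dt=\sum k_i\,d\theta_i$ for some integers $k_i$. Away from the two circles,
\begin{equation}\label{eq:Phi}
\frac{f_t}{c_0M_0}=\Phi(x,\theta):=1+\sum_{i=1}^3\left|\frac{c_i}{c_0}\right|(\cos x)^{p_i-p_0}(\sin x)^{q_i-q_0}\,\rme^{\rmi\theta_i}.
\end{equation}
By Step 1, $Z$ is the compact set $\{\Phi=0\}\subset(0,\pi/2)\times T^3$. The set of critical values of $\Phi-1$ has measure zero. It is also invariant under rotations, as one sees by adding the same angle to all $\theta_i$. So after a small change of $|c_0|$ we may assume that $0$ is a regular value of $\Phi$. Then $Z$ is a closed oriented surface.

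We have $\Phi(x,-\theta)=\overline{\Phi(x,\theta)}$. In the original coordinates the map $\theta\mapsto-\theta$ has the form
\[
(\phi,\psi,t)\mapsto(\phi_0-\phi,\;\psi_0-\psi,\;t_0-t),\qquad 0\le t_0<2\pi.
\]
Therefore $f_{t_0}(\rme^{\rmi\phi_0}\overline u,\rme^{\rmi\psi_0}\overline v)$ is a non-zero constant times $\overline{f(u,v)}$. The map $(u,v)\mapsto(\rme^{\rmi\phi_0}\overline u,\rme^{\rmi\psi_0}\overline v)$ is a rotation of $S^3$, while conjugating the values of a function reverses the orientation of its nodal set. So the nodal set of $f_{t_0}$ is $K^r$.

If $t_0=0$, then $d(K,K^r)=0$. Otherwise $W=Z\cap\{0\le t\le t_0\}$ is an oriented cobordism from $K$ to $K^r$, possibly disconnected.

\medskip\noindent\textbf{Step 3: The bound on the genus.}

For $\kappa\in\R^4$ let $\beta_\kappa=\kappa_0\,dx+\sum\kappa_i\,d\theta_i$. These forms span every cotangent space of $Z$. By Sard's theorem, for almost every $\kappa$ the form $\beta_\kappa|_Z$ has only non-degenerate zeros, and hence finitely many. They are the solutions of
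\[
\Phi=0,\qquad d\re\Phi\wedge d\im\Phi\wedge\beta_\kappa=0.
\]
Use $\sin x\in(0,1)$ and $\rme^{\rmi\theta_i}\in S^1\subset\R^2$ as variables. Regard $\kappa$, the three coefficients and the six exponents in Eq.~(\ref{eq:Phi}) as real parameters. The solution sets then belong to a single family definable in the real exponential field. This structure is o-minimal \cite{Wi}, so the finite members of a definable family have uniformly bounded cardinality \cite{vdD}. Let $C_0$ be the bound for our family. It does not depend on $f$.

Choose such a $\kappa$ close to $(0,k_1,k_2,k_3)$. Then $\beta_\kappa$ is close to $dt$. Along $\partial W$ the form $dt|_Z$ is non-zero and annihilates the tangent line of $\partial W$. By the Poincar\'e--Hopf theorem, every component $W'$ of $W$ therefore satisfies $|\chi(W')|\le C_0$. Discard the closed components. If two components remain, join them by a tube. The result is a connected cobordism from $K$ to $K^r$ of genus at most $C_0+1$.
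\end{proof}

\begin{lemma}\label{lem:asym}
Every knot is concordant to a knot that is not symmetric.
\end{lemma}

\begin{proof}
There are infinitely many hyperbolic knots whose complement has trivial isometry group \cite{Ka,BL}. Given a knot $K_0$, choose such a knot $J$ whose exterior $E(J)$ is not homeomorphic to a piece of the JSJ decomposition of $E(K_0)$. Let $-J$ be its reversed mirror image. Then $K=K_0\#J\#(-J)$ is concordant to $K_0$.

Suppose that $K$ is invariant under an orientation-preserving diffeomorphism $g$ of prime order $p$. The JSJ decomposition of $E(K)$ can be chosen $g$-invariant \cite{MS}. Exactly two of its pieces are homeomorphic to $E(J)$, namely $E(J)$ and $E(-J)$. By Mostow--Prasad rigidity no homeomorphism between them preserves orientation. So $g$ preserves $E(J)$, and by rigidity again its restriction is homotopic to the identity.

On the universal cover $\R^3$ of the interior of $E(J)$, the map $g$ therefore has a lift $\tilde g$ that commutes with all deck transformations. Then $\tilde g^p$ is a central deck transformation, hence trivial. Also $\tilde g$ is not the identity, because a diffeomorphism of finite order that fixes an open set is trivial. By Smith theory the fixed set of $\tilde g$ is a line. The group $\pi_1E(J)$ acts freely and properly on this line, which is impossible since it is not cyclic.
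\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:four}]
By \cite{Li} there are infinitely many concordance classes with $d(K,K^r)>C$. By Lemma \ref{lem:asym} each contains a knot that is not symmetric. By Proposition \ref{prop:cob} none of these knots is the nodal set of a mixed polynomial with at most four terms.
\end{proof}

\section{Singularities with seven terms}\label{sec:seven}

Write $v=r\rme^{\rmi t}$. To turn a braid into a singularity one replaces $\rme^{\rmi lt}$ by $r^{l'}\rme^{\rmi lt}$, which is a monomial in $v$ and $\overline v$ when $l'\geq|l|$ and $l'\equiv l\pmod 2$. Because of this parity condition, the direct approach only gives braids with a symmetry, such as squares. Bode \cite{Bo} overcomes this by starting from the square of a singular braid and resolving its two halves differently with a term of higher order. We follow that idea, with a bounded number of terms in place of interpolation.

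\begin{proof}[Proof of Theorem \ref{thm:seven}]
Let $L$ be the closure of $B\in B_n$, where $n\ge6$ and $n\equiv2\pmod4$. We write $\equiv$ also for equality of braids up to powers of $\Delta^2$.

\medskip\noindent\textbf{Step 1: The words.}

By Lemma \ref{lem:braid}, $B\equiv h_{j_0}^{-1}\cdots h_{j_{p-1}}^{-1}$ for some $p\geq1$. Appending the negative word for $\Delta^{-2}$ increases $p$ by $n(n-1)$, which is $2$ modulo $4$. So we may assume that $p$ is odd or divisible by $4$.

Put $X=h_0^{-1}$ and write $h_{j_i}^{-1}=g_iXg_i^{-1}$, with $g_p=g_0$. Choose negative words $V_i\equiv g_i^{-1}g_{i+1}$. Then
\[
V_0V_1\cdots V_{p-1}\equiv1,\qquad XV_0\,XV_1\cdots XV_{p-1}\equiv g_0^{-1}Bg_0.
\]
Hence, for some integer $k$,
\begin{equation}\label{eq:words}
\Delta^{2k}\,(V_0V_1\cdots V_{p-1})\,(XV_0\,XV_1\cdots XV_{p-1})=g_0^{-1}Bg_0.
\end{equation}

\medskip\noindent\textbf{Step 2: A loop through a critical value.}

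Let $\Lambda$ be an integer greater than the length of every $V_i$, and put $\lambda=p\Lambda$ and $\sigma(t)=1-\rme^{\rmi pt}$. The indices with $\sigma(t_q)=0$ are $q=2\Lambda Ni$ for $i=0,\ldots,p-1$. We call them \emph{special}. They are even, and they have $t_q=2\pi i/p$ and $j(q)=0$.

We check the hypothesis of Lemma \ref{lem:indep}. For non-special $q$ we have $w_q=\omega^{\nu q}(1-\omega^{pq})$, so
\[
w_q/\overline{w_q}=-\omega^{(2\nu+p)q}.
\]
If $p$ is odd, take $\nu=(1-p)/2$. Then this ratio determines $q$. If $4\mid p$, take $\nu=1-p/2$, which is odd. Then the ratio determines $q$ modulo $M/2$, and $w_{q+M/2}=-w_q$. In both cases the $w_q$ are distinct. Let $z(t)=\alpha\rme^{\rmi\mu t}\sigma(t)$ be the function given by the lemma. For special $q$ we have $\tau_q=t_q$ and $\eta_q=1$.

Between the special indices $2\Lambda Ni$ and $2\Lambda N(i+1)$ there are $\Lambda-1$ blocks of $2N$ consecutive indices. In them we choose even indices that spell $V_i$, as in Section \ref{sec:proof}. Let $S$ be the set of all chosen indices.

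Put $y(t)=2\cos(mt+\pi/3)$, where $m$ is a multiple of $p$. By Kronecker's theorem there are arbitrarily large such $m$ for which the inequalities of Lemma \ref{lem:word} hold at every non-special index. At special indices we have $y(t_q)=1=\eta_q$ and $y'(t_q)=-\sqrt3\,m$. So the loop of Eq.~(\ref{eq:loop}) passes through $1\in\Omega$ at the special times, and avoids $\Omega$ at all other times.

\medskip\noindent\textbf{Step 3: Doubling and resolving the loop.}

For small $r>0$ define
\[
\gamma_r(t)=\rme^{-2\rmi\lambda t}\bigl(y(2t)+z(2t)+rE(t)\bigr),\qquad E(t)=\rme^{\rmi(t+\pi/(2p))}.
\]
This loop has the form of Eq.~(\ref{eq:loop}), with $2\lambda$ in place of $\lambda$ and with the small function $z(2t)+rE(t)$. Each index of Step 2 now occurs twice. At the non-special ones, the strict inequalities persist for small $r$.

The special ones correspond to the times $T_i=\pi i/p$, $i=0,\ldots,2p-1$. Consider
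\[
Y(t,r)=y(2t)+z(2t)+rE(t)-\rme^{2\rmi\lambda t}
\]
near its zero $(T_i,0)$. The crossing time $\tau(r)$ solves $\im Y=0$, and the difference $y-\eta$ in Lemma \ref{lem:word} is $\re Y(\tau(r),r)$. At $(T_i,0)$ we have
\[
\partial_rY=E(T_i),\qquad \partial_tY=-2\sqrt3\,m+\xi_i,\qquad \xi_i=2z'(2T_i)-2\rmi\lambda.
\]
The number $\xi_i$ does not depend on $m$, and $\im\xi_i<0$. Therefore $\tau'(0)=-\im E(T_i)/\im\xi_i$, and
\begin{equation}\label{eq:sign}
\frac{d}{dr}\Big|_{r=0}\re Y(\tau(r),r)=2\sqrt3\,m\,\frac{\im E(T_i)}{\im\xi_i}+O(1)\qquad\text{as }m\to\infty.
\end{equation}
Now $\im E(T_i)=\sin(\pi(i+\frac12)/p)$ is positive for $i<p$ and negative for $i\ge p$. We fix $m$ so large that the derivative in Eq.~(\ref{eq:sign}) is negative for $i<p$ and positive for $i\geq p$.

By Lemma \ref{lem:word}, for all small $r>0$ the special indices contribute nothing in the first half of $\gamma_r$, and one letter $X$ each in the second half. So the braid of $\gamma_r$ is the product of the two brackets in Eq.~(\ref{eq:words}).

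Since the derivative in Eq.~(\ref{eq:sign}) is non-zero, $Y$ is a local diffeomorphism at $(T_i,0)$. Hence there is a constant $c>0$ such that
\begin{equation}\label{eq:dist}
\operatorname{dist}(\gamma_r(t),\Omega)\ge cr\qquad\text{for all $t$ and all small $r>0$.}
\end{equation}

\medskip\noindent\textbf{Step 4: The polynomial.}

Let $D$ be a large integer with the same parity as $k$, and put
\[
F(u,r\rme^{\rmi t})=u^n-n\,r^{DN}\rme^{\rmi kNt}\,u+N\,r^{Dn}\rme^{\rmi knt}\gamma_r(t).
\]
The function $\gamma_r$ consists of four terms with even frequency, and of one term with odd frequency that carries a factor $r$. Since $n$ is even, $F$ is a semiholomorphic polynomial with at most seven terms. All of them have degree at least two.

For $v=0$ the only zero of $F$ is $u=0$. For $v\ne0$ the zeros are $u=r^D\rme^{\rmi kt}w$, where $P(w)=\gamma_r(t)$. For small $r$ they are simple roots in $u$, so the singularity is weakly isolated. By Eq.~(\ref{eq:words}), the zeros on each small cylinder $|v|=r$ form the closed braid $B$.

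Finally we compare cylinders with spheres. The critical points of $P$ are non-degenerate, so Eq.~(\ref{eq:dist}) gives $|P'(w)|\ge c'r^{1/2}$ for some $c'>0$. Along each of the $n$ sheets of $F^{-1}(0)$ we therefore have
\[
u=O(r^D),\qquad \partial_rw=O(r^{-1/2}),\qquad \partial_ru=O(r^{D-1}).
\]
Thus $\partial_r(r^2+\theta|u|^2)>0$ on each sheet, for small $r$ and all $\theta\in[0,1]$. For small $R$ it follows that the hypersurface $|v|^2+\theta|u|^2=R^2$ meets each sheet transversely, once for each $t$. In the coordinates $(u,t)$ these intersections form a smooth family of closed braids. The family starts on a cylinder and ends on the sphere of radius $R$. Hence the link of the singularity is $L$.
\end{proof}

Rescaling a small sphere does not change the number of terms. So by Theorem \ref{thm:four}, the least number that can replace seven in Theorem \ref{thm:seven} is five, six or seven. We do not know which.

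\section{Properties of the constructed polynomials}\label{sec:props}

The polynomials in Eq.~(\ref{eq:five}) keep the qualitative properties of those in \cite{BD}. Each term is holomorphic or antiholomorphic, hence harmonic. So every link is the nodal set of a superposition of five spherical harmonics on $S^3$. Since $0$ is a regular value, a small change of the coefficients followed by scaling makes them Gaussian integers.

If we allow more terms, the non-holomorphic part can be made the same for all links.

\begin{cor}\label{cor:conj}
Every link is the nodal set of $\overline v+p(u,v)$ for some holomorphic polynomial $p$.
\end{cor}

\begin{proof}
Write the polynomial of Eq.~(\ref{eq:G}) as $G(w,v)=H(w,v)+N\overline v^{\,d}$, with $H$ holomorphic. For small $\delta>0$ put
\[
w=\delta^{-2}(v-\delta u^d),\qquad p(u,v)=\frac{\delta}{N}\,H(w,u).
\]
Since $\overline v=\delta\overline u^{\,d}+\delta^2\overline w$, we get
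\[
\frac N\delta\bigl(\overline v+p(u,v)\bigr)=G(w,u)+N\delta\,\overline w .
\]
As $G$ is monic of degree $n\ge4$ in $w$, all zeros on $S^3$ satisfy $|w|<C$, with $C$ independent of $\delta$.

The part of $S^3$ where $|w|\le C$ is a solid torus with coordinates $w$ and $t=\arg u$. On it $|u|=1+O(\delta^2)$ and $\partial|u|/\partial w=O(\delta^3)$. Hence
\[
v=v_0(t)+\delta^2\bigl(w+O(\delta^2)\bigr)
\]
for a function $v_0$, with the error term measured in $C^1$. So on each disc $\arg u=t$ the coordinate $w$ differs from $v$ by a translation, a dilation and a small error. Thus it defines the same closed braids as $v$ does. The function $G(w,u)+N\delta\overline w$ converges in $C^1$ to $G(w,\rme^{\rmi t})$ as $\delta\to0$, and we conclude as in Section \ref{sec:proof}.
\end{proof}

Our proofs give no bound on the degree, because the frequency $m$ comes from Kronecker's theorem. The polynomials of \cite{BD}, by contrast, have degree polynomial in the braid data. Large exponents cannot be avoided when the number of terms is bounded.

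\begin{prop}
For every $T$ there is a constant $\delta_T>0$ with the following property. For all large $\ell$, some knot with at most $\ell$ crossings is not the nodal set of any mixed polynomial with at most $T$ terms and degree at most $\rme^{\delta_T\ell}$.
\end{prop}

\begin{proof}
There are at most $(D+1)^{4T}$ ways to choose $T$ monomials of degree at most $D$. For each choice, consider the coefficient vectors for which $0$ is a regular value on $S^3$. They form an open semialgebraic subset of $\C^T$, and the nodal link is constant on its components. This set is described by a formula whose shape and number of variables depend only on $T$, and whose polynomials have degree $O(D)$. So its number of components is bounded by a polynomial in $D$ \cite{BPR}.

Hence at most $D^{C_T}$ link types occur for $D\geq2$, where $C_T$ depends only on $T$. The number of knots with at most $\ell$ crossings grows exponentially in $\ell$ \cite{ES}, and the claim follows.
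\end{proof}

\end{document}
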